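\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\def\IN{\mathbb{N}}
\def\Baire{\IN^\IN}
\def\DD{\mathcal{D}}
\def\Ew{\mathcal{E}_{\mathrm w}}
\def\DIS{\mathsf{DIS}}
\def\NON{\mathsf{NON}}
\def\ACC{\mathsf{ACC}}
\def\DNC{\mathsf{DNC}}
\def\ADS{\mathsf{ADS}}
\def\CAC{\mathsf{CAC}}
\def\AD{\mathsf{AD}}
\def\U{\mathsf{U}}
\def\mto{\rightrightarrows}
\def\prefix{\sqsubseteq}
\def\leqT{\leq_{\mathrm T}}
\def\leqW{\leq_{\mathrm W}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\def\leqC{\leq_{\mathrm W}^*}
\def\lC{<_{\mathrm W}^*}
\def\SO{\mathbf{\Sigma}^0_3}
\def\nsum{\mathbin{\#}}

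\title{Transfinite Stashing and the Weakest\\ Non-Computable Closed Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under determinacy, the non-computability problem is the weakest problem that forces non-computable solutions relative to every oracle. We ask what takes its place among problems with closed or, more generally, $\SO$ solution sets, a class that contains weak K\H{o}nig's lemma and the Ramsey-type theorems. The answer is a chain of length $\omega_1$. We equip the stashing of all-or-co-unique choice with a countdown from a countable ordinal $\alpha$, and parallelize to obtain a problem $\NON_\alpha$. Every $\SO$ problem with Borel domain is either $\sigma$-continuous or lies above the upper Turing cone version of some $\NON_\alpha$. This is a multi-valued counterpart of the Solecki dichotomy. The chain begins with diagonal non-computability and drops exactly at the powers of $\omega$. Each drop is witnessed by a Turing ideal below a relatively low c.e.\ set. Consequently, the $\SO$ problems that force non-computable solutions have no weakest member and no countable basis. In the lattice of Muchnik degrees of $\Pi^0_1$ classes we obtain an explicit descending hierarchy of uniformly degree-invariant problems strictly between the computable degree and diagonal non-computability. Its first member is already solved by a low c.e.\ set.
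\end{abstract}

\section{Introduction}

Weihrauch complexity compares mathematical problems by asking whether one of them can be solved with a single call to another; see \cite{BGP21} for a survey. We work on Baire space and in $\mathsf{ZF}+\mathsf{DC}$.

\begin{defi}[Problems and reductions]
A \emph{problem} is a multi-valued function $f:\subseteq\Baire\mto\Baire$. We write $f\leqW g$ if there are computable partial maps $H,K$ such that $K(p)\in\mathrm{dom}(g)$ and $H\langle p,s\rangle\in f(p)$ for all $p\in\mathrm{dom}(f)$ and $s\in gK(p)$. We write $f\leqSW g$ if $H$ does not need $p$, and $f\leqC g$ if $H,K$ are merely continuous.
\end{defi}

Three operations on problems are relevant here. The \emph{parallelization} $\Pi f$ solves all members of a sequence of instances. Its dual, Brattka's \emph{stashing} $\Sigma f$ \cite{Bra21}, returns a sequence of possibly undefined answers of which at least one is correct. The \emph{upper Turing cone version} $f^\DD$ returns some $y$ that computes a solution. We need four specific problems:
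\begin{enumerate}
\item $\ACC_\IN$: given an enumeration of at most one number, find a different number,
\item $\DNC_\IN(x):=\{q:(\forall e)\;q(e)\neq\varphi^x_e(e)\}$,
\item $\DIS(p):=\{q:q\neq\U(p)\}$, where $\U$ is a universal computable partial map on $\Baire$,
\item $\NON(x):=\{q:q\not\leqT x\}$.
\end{enumerate}
Here $\varphi^x_e$ is the $e$-th partial $x$-computable function, and an undefined value differs from every defined one. The following is proved in \cite{Bra21}; the statement on $\DNC_\IN$ goes back to \cite{HK14,BHK17}.

\begin{fact}[The pentagon of $\ACC_\IN$]\label{fact:pentagon}
For each of the three reducibilities, $\Pi$ is a closure operator, while $\Sigma$ and $f\mapsto f^\DD$ are interior operators. Moreover, $\Sigma\Pi f\equivSW(\Pi f)^\DD$, $\Sigma\ACC_\IN\equivSW\DIS$, $\Pi\ACC_\IN\equivSW\DNC_\IN$ and $\Pi\DIS\equivSW\NON$.
\end{fact}

We call $f$ \emph{$\sigma$-continuous} if there is an oracle $z$ such that every $p\in\mathrm{dom}(f)$ has a solution computable from $p\oplus z$. Equivalently, $\mathrm{dom}(f)$ is a countable union of sets on which $f$ has a continuous selection. Under the axiom of determinacy $\AD$, the problem $\DIS$ is the weakest discontinuous problem \cite{Bra23}. A similar game shows that $\NON$ is the weakest problem that is not $\sigma$-continuous (Lemma~\ref{lem:game}). However, the solution sets of these two problems are more complicated than those of many problems met in practice.

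\begin{defi}[Complexity of a problem]
A problem $f$ is \emph{closed}, $G_\delta$ or $\SO$ if there is a set $G\subseteq\Baire\times\Baire$ of that class with $f(p)=\{s:(p,s)\in G\}$ for all $p\in\mathrm{dom}(f)$.
\end{defi}

Finding a path through a tree, an infinite homogeneous set, or an infinite chain or antichain are $G_\delta$ problems. Finding a Martin-L\"of random sequence is a $\SO$ problem. Every $G_\delta$ problem is $\leqC$-equivalent to a closed one, since a solution can be supplemented by witnesses for its membership in each of the open sets.

What are the weakest unsolvable problems of this kind? A single-valued Borel function that is not $\sigma$-continuous lies above the Turing jump, by the Solecki dichotomy \cite{Sol98,PS12}. A discontinuous problem with natural number output lies above $\ACC_\IN$, by a theorem of Pauly and Sold\`a \cite{PS24}, and so its parallelization lies above $\DNC_\IN$. Yet the chain-antichain principle does not yield diagonally non-computable functions \cite{HS07}. We answer the question by a transfinite refinement of the equivalence $\Sigma\ACC_\IN\equivSW\DIS$.

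For $r\in\Baire$ let $r-1$ be the finite or infinite word obtained by deleting the zeros of $r$ and subtracting $1$ from the other entries. Thus $r$ enumerates a word without announcing its end. For a word $a$ and a partial function $u$ we write $a\prefix u$ if $u(i)$ is defined and equals $a(i)$ for all $i<|a|$.

\begin{defi}[Diagonalization with a countdown]\label{def:main}
Let $1\leq\alpha<\omega_1$. An \emph{$\alpha$-countdown} is a finite word $(a_0,\rho_0)\dots(a_k,\rho_k)$ with $a_i\in\IN$ and $\alpha>\rho_0>\dots>\rho_k$. Its \emph{value word} is $a_0\dots a_k$. It is an \emph{$\alpha$-diagonalization} of $u:\subseteq\IN\to\IN$ if $a_0\dots a_k\not\prefix u$. We define total problems by
\begin{align*}
\DIS_\alpha(p)&:=\{r:r-1\text{ is an $\alpha$-diagonalization of }p-1\},\\
\NON_\alpha(x)&:=\{\langle r_0,r_1,\dots\rangle:(\forall e)\;r_e-1\text{ is an $\alpha$-diagonalization of }\varphi^x_e\}.
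\end{align*}
\end{defi}

So one may try repeatedly to differ from $u$, each time at a new argument, and every further attempt costs a step in the countdown. Ordinals are coded by a \emph{presentation}, that is, a well-order on a subset of $\IN$. The choice of presentation is irrelevant for $\leqC$.

In Section~\ref{sec:countdown} we show that $\NON_1$ is equivalent to $\DNC_\IN$ and that $\DIS_\alpha$ generates the pentagon in Figure~\ref{fig:pentagon}. In Section~\ref{sec:basis} we prove that these problems form a basis.

\begin{thm}[Basis theorem]\label{thm:basis}
Let $f$ be a $\SO$ problem. Assume that $\mathrm{dom}(f)$ is Borel or that $\AD$ holds. Then exactly one of the following is true:
\begin{enumerate}
\item $f$ is $\sigma$-continuous,
\item $\NON_\alpha^\DD\leqC f$ for some countable $\alpha$.
\end{enumerate}
If $f$ is $G_\delta$, then $\NON_\alpha^\DD$ can be replaced by $\NON_\alpha$.
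\end{thm}

In Sections~\ref{sec:collapse} and~\ref{sec:separation} we determine the order of this basis. A Turing ideal is \emph{closed under} $f$ if it contains a solution for each of its members in $\mathrm{dom}(f)$.

\begin{thm}[Hierarchy theorem]\label{thm:hierarchy}
For $1\leq\alpha,\gamma<\omega_1$ the following are equivalent:
\begin{enumerate}
\item $\NON_\alpha^\DD\leqC\NON_\gamma^\DD$,
\item for some oracle $z$, every Turing ideal that contains $z$ and is closed under $\NON_\gamma$ is closed under $\NON_\alpha$,
\item $\gamma<\alpha\cdot\omega$.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
\node (f) at (-1,0) {$\DIS_\alpha$};
\node (s) at (-0.3,-0.95) {$\DIS$};
\node (p) at (-0.3,0.95) {$\NON_\alpha$};
\node (sp) at (0.9,0.58) {$\NON_\alpha^\DD$};
\node (ps) at (0.9,-0.58) {$\NON$};
\draw[thick] (f)--node[left]{$\Pi$}(p);
\draw[thick] (p)--node[above]{$\Sigma$}(sp);
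\draw[thick] (f)--node[left]{$\Sigma$}(s);
\draw[thick] (s)--node[below]{$\Pi$}(ps);
\draw[thick] (sp)--(ps);
\node (a) at (3,1.1) {$\DNC_\IN^\DD$};
\node (b) at (3,0.55) {$\NON_\omega^\DD$};
\node (c) at (3,0) {$\NON_{\omega^2}^\DD$};
\node (d) at (3,-0.55) {$\NON_{\omega^\beta}^\DD$};
\node (e) at (3,-1.1) {$\NON$};
\draw[thick] (a)--(b);
\draw[thick] (b)--(c);
\draw[thick,dotted] (c)--(d);
\draw[thick,dotted] (d)--(e);
\end{tikzpicture}
\caption{The pentagon of $\DIS_\alpha$, and the chain of upper right vertices above $\NON$.}
\label{fig:pentagon}
\end{figure}

Thus the right edge of the pentagon of $\ACC_\IN$ contains a strictly descending chain $(\NON_{\omega^\beta}^\DD)_{\beta<\omega_1}$ that eventually passes below every problem in case (2) of Theorem~\ref{thm:basis}. No countable family of such problems can play this role (Corollary~\ref{cor:no-basis}).

In Section~\ref{sec:mass} we turn to the lattice $\Ew$ of Muchnik degrees of non-empty $\Pi^0_1$ subsets of $2^\IN$. Simpson has shown that it contains many natural intermediate degrees \cite{Sim07,Sim11}. His examples all lie above the degree $\mathbf d$ of the diagonally non-computable functions. By Arslanov's criterion \cite{Ars81}, no incomplete c.e.\ set solves any of them. The degrees $\mathbf n_\alpha$ of the unrelativized problems $\NON_\alpha$ belong to $\Ew$ and satisfy
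\[\mathbf d>\mathbf n_\omega>\mathbf n_{\omega^2}>\dots>\mathbf n_{\omega^\omega}>\dots>\mathbf 0,\]
and a low c.e.\ set solves $\mathbf n_\omega$. These problems are uniformly degree invariant and unsolvable relative to every oracle. By contrast, Post's problem has no uniformly degree-invariant solution among c.e.\ operators \cite{Lac75}. Finally, in Section~\ref{sec:ordinal} we use the chain to assign ordinals to problems, and we compute the ordinal of the chain-antichain principle.

Several ingredients have a history. Ordinal countdowns come from the Ershov hierarchy \cite{Ers68} and from inductive inference \cite{FS93}. A collapse between powers of $\omega$ also occurs in the Downey--Greenberg hierarchy \cite{DG20}, and Diamondstone and Ng \cite{DN11} used $\omega$-c.e.\ bounds to strengthen prompt simplicity. On the unparallelized side, the closest work is \cite{PS24} and Mourad's recent rank for discontinuities of multi-valued functions \cite{Mou26}. We claim no priority for statements about $\DIS_\alpha$ alone. Our subject is the strength of these problems after parallelization and stashing.

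\section{Stashing with a Countdown}\label{sec:countdown}

In this section we collect the uniform properties of our problems, and we describe $\NON_\alpha$ in classical terms.

\begin{prop}[Basic properties]\label{prop:basic}
Let $1\leq\alpha\leq\gamma<\omega_1$.
\begin{enumerate}
\item $\Pi\DIS_\alpha\equivSW\NON_\alpha$.
\item $\DIS_1\equivSW\ACC_\IN$ and $\NON_1\equivSW\DNC_\IN$.
\item $\DIS\leqSW\DIS_\gamma\leqC\DIS_\alpha\leqSW\ACC_\IN$ and $\Sigma\DIS_\alpha\equivSW\DIS$.
\item If $x\leqT y$, then every member of $\NON_\alpha(y)$ computes a member of $\NON_\alpha(x)$, uniformly in an index of the reduction.
\item No member of $\NON_\alpha(x)$ is computable from $x$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) From $x$ we compute $p_e$ that enumerates $\varphi^x_e(0),\varphi^x_e(1),\dots$ for as long as these values are defined. Then $p_e-1$ and $\varphi_e^x$ have the same prefixes. Conversely, the smn-theorem gives a computable $h$ with $\varphi^{\langle p_0,p_1,\dots\rangle}_{h(n)}=p_n-1$.

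(2) A $1$-diagonalization of $u$ amounts to a single number different from $u(0)$. The second claim follows from (1) and Fact~\ref{fact:pentagon}.

(3) An instance of $\Sigma\ACC_\IN$ describes a partial function $u$, where $u(i)$ is the number excluded by the $i$-th instance. If $a_0\dots a_k\not\prefix u$, then the sequence $a_0,\dots,a_k$, followed by undefined answers, solves this instance. Hence $\DIS\leqSW\DIS_\gamma$. The next two reductions hold since a diagonalization remains one when the ordinal bound is increased. Applying $\Sigma$ to $\DIS\leqSW\DIS_\alpha\leqSW\ACC_\IN$ gives the last claim.

(4) This follows from the smn-theorem.

(5) Otherwise the recursion theorem gives an $e$ such that $\varphi^x_e$ copies the value word of the $e$-th diagonalization.
\end{proof}

The problems $\DIS_\alpha$ and $\NON_\alpha$ are themselves $G_\delta$, and they are $\Pi^0_2$ if the presentation of $\alpha$ is computable. Indeed, it is a closed condition that the entries of $r-1$ carry descending ordinals below $\alpha$, and this forces $r-1$ to be finite. Given this, $r-1$ diagonalizes $u$ if and only if the following holds for all $k\geq0$: if $r-1$ has at least $k$ entries and the first $k$ values form a prefix of $u$, then it has at least $k+1$ entries.

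With respect to uniform reductions, every single step in the ordinal matters.

\begin{prop}[Uniform separation]\label{prop:uniform}
$\DIS_\alpha\not\leqC\NON_{\alpha+1}$ for $1\leq\alpha<\omega_1$.
\end{prop}
\begin{proof}
Suppose that $H,K$ reduce $\DIS_\alpha$ to $\Pi\DIS_{\alpha+1}$. Put $\rho_{-1}:=\alpha$. We construct instances $p_k$ and solutions $s_k$ of $K(p_k)$ such that
\begin{itemize}
\item $p_k-1=b_0\dots b_{k-1}$,
\item $H\langle p_k,s_k\rangle-1$ begins with $(b_0,\rho_0)\dots(b_{k-1},\rho_{k-1})$,
\item all ordinals in $s_k$ are at least $\rho_{k-1}$.
\end{itemize}
Let $p_0$ be the zero sequence, and let $s_0$ consist of one-entry diagonalizations with ordinal $\alpha$.

Given $p_k$ and $s_k$, the word $H\langle p_k,s_k\rangle-1$ diagonalizes $b_0\dots b_{k-1}$. So it has a further entry $(b_k,\rho_k)$, and $\rho_k<\rho_{k-1}$. By continuity, finite prefixes of $p_k$ and $s_k$ determine these $k+1$ entries. Keeping these prefixes, we obtain $p_{k+1}$ by enumerating $b_k$ at a late position. We obtain $s_{k+1}$ by appending to each word in $s_k$, again at a late position, an entry $(a,\rho_k)$. Here $a$ is chosen to differ from the corresponding value of the corresponding component of $K(p_{k+1})$. The three conditions are preserved, and $\rho_0>\rho_1>\dots$ is a contradiction.
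\end{proof}

A function $q$ is non-computable exactly if there is a function $b$ with $q|_{b(e)}\not\prefix\varphi_e$ for all $e$. The next result says that $\NON_\alpha$ asks for such a $b$ at level $\alpha$ of the relativized Ershov hierarchy. An \emph{$\alpha$-approximation} of $b$ is an enumeration, uniformly in $e$, of $\alpha$-countdowns whose last values are $b(e)$.

\begin{prop}[Effective non-computability]\label{prop:ershov}
An oracle $y$ computes a member of $\NON_\alpha(x)$ if and only if it computes some $q\in\Baire$ and an $\alpha$-approximation of a function $b$ with $q|_{b(e)}\not\prefix\varphi^x_e$ for all $e$.
\end{prop}
\begin{proof}
Suppose that $q$ and $b$ are given. From $e$ compute an index $e'$ as follows: $\varphi^x_{e'}(n)$ evaluates $\varphi^x_e(0),\varphi^x_e(1),\dots$ until the code of a word of length greater than $n$ appears, and returns the entry of this word at position $n$. In the countdown for $b(e')$ replace each value $m$ by the code of $q|_m$. If the resulting value word were a prefix of $\varphi^x_e$, then $q|_{b(e')}\prefix\varphi^x_{e'}$. So we have diagonalized $\varphi^x_e$.

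Conversely, let diagonalizations $d_e$ be given. Define $e'$ in the same way, but evaluating $\varphi^x_e\langle e,0\rangle,\varphi^x_e\langle e,1\rangle,\dots$ instead. Let $q\langle e,t\rangle$ code the part of the value word of $d_{e'}$ that has appeared by step $t$. When an entry $(a,\rho)$ of $d_{e'}$ appears at step $t$, append $(\langle e,t\rangle+1,\rho)$ to the countdown for $b(e)$. If $q|_{b(e)}\prefix\varphi^x_e$, then the value word of $d_{e'}$ is a prefix of $\varphi^x_{e'}$, which is impossible.
\end{proof}

\section{The Basis Theorem}\label{sec:basis}

The purpose of this section is to prove Theorem~\ref{thm:basis}. A game provides a reduction from $\NON$, and a boundedness argument of the classical kind adds a countdown to it.

\begin{lem}[The non-computability game]\label{lem:game}
Under the assumptions of Theorem~\ref{thm:basis}, either $f$ is $\sigma$-continuous or $\NON\leqC f$.
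\end{lem}
\begin{proof}
Players I and II alternately play the entries of $p$ and $y$, respectively. Player I wins if $p\in\mathrm{dom}(f)$ and $y$ computes no member of $f(p)$. The game is determined by $\AD$ or by Borel determinacy. If $z$ is a winning strategy for II, then $p\oplus z$ computes a solution for every $p\in\mathrm{dom}(f)$. A winning strategy for I is a continuous map $K:\Baire\to\mathrm{dom}(f)$ with $fK(y)\subseteq\NON(y)$ for all $y$.
\end{proof}

For a monotone map $u:\IN^*\to\IN^*$ and $c\in\Baire$ we write $u(c)$ for the finite or infinite word $\sup_tu(c|_t)$.

\begin{lem}[Boundedness]\label{lem:bounded}
Let $C\subseteq\Baire$ be $G_\delta$ and let $u,q:\IN^*\to\IN^*$ be monotone. Suppose that $q(c)$ is infinite and different from $u(c)$ for every $c\in C$. Then there are a countable $\alpha\geq1$ and a continuous $D:C\to\Baire$ such that $D(c)-1$ is an $\alpha$-diagonalization of $u(c)$ for every $c\in C$. If $C$ is $\Pi^0_2$ and $u,q$ are computable, then $D$ and the presentation of $\alpha$ can be chosen computable.
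\end{lem}
\begin{proof}
Write $C=\{c:(\forall j)(\exists t)\;c|_t\in O_j\}$, where each $O_j\subseteq\IN^*$ is closed under extensions. In the effective case the $O_j$ can be chosen uniformly decidable. Call a word $v$ \emph{$k$-good} if $v\in O_j$ for all $j<k$ and the words $u(v),q(v)$ have a common prefix of length $k$. Let $T$ be the tree of sequences $(v_0,\dots,v_k)$ in which each $v_i$ is $i$-good and each $v_{i+1}$ properly extends $v_i$.

An infinite path through $T$ would converge to some $c\in C$ with $u(c)=q(c)$. Hence $T$ is well-founded. Its Kleene--Brouwer ordering presents a countable ordinal $\alpha$, and in this ordering proper extensions are smaller.

Given $c\in C$, do the following for $k=0,1,\dots$ in turn. Search for a $k$-good prefix $v_k$ of $c$ that properly extends the previously found prefixes, and write zeros during the search. When $v_k$ is found, enumerate the entry with value $q(c)(k)$ and ordinal $(v_0,\dots,v_k)$. Since $c\in C$, the search succeeds if and only if $q(c)|_k\prefix u(c)$. So the value word that we produce is the shortest prefix of $q(c)$ that is not a prefix of $u(c)$, and the ordinals descend. In the effective case, $T$ and this procedure are computable.
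\end{proof}

\begin{prop}[Adding a countdown]\label{prop:add}
Let $f$ be a $G_\delta$ problem.
\begin{enumerate}
\item If $\NON\leqC f$, then $\NON_\alpha\leqC f$ for some countable $\alpha$.
\item If $\DIS\leqC f$, then $\DIS_\alpha\leqC f$ for some countable $\alpha$.
\end{enumerate}
If $f$ is given by a $\Pi^0_2$ set, then both statements hold for $\leqW$, with a computable presentation of $\alpha$.
\end{prop}
\begin{proof}
Let $f$ be given by $G$ and let $H,K$ witness the assumed reduction. Note that $K$ is total, and that $H$ is induced by a monotone map on words.

(1) The set $C:=\{\langle e,x,s\rangle:(K(x),s)\in G\}$ is $G_\delta$. Let $u\langle e,x,s\rangle$ be the longest defined initial segment of $\varphi^x_e$, and let $q\langle e,x,s\rangle:=H\langle x,s\rangle$. On $C$ the latter is infinite and not computable from $x$, so Lemma~\ref{lem:bounded} applies. Given $x$ and $s\in fK(x)$, the sequence $(D\langle e,x,s\rangle)_{e\in\IN}$ solves $\NON_\alpha(x)$.

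(2) Choose a total computable $k$ with $\U k(p)=p-1$ whenever $p-1$ is infinite. Apply Lemma~\ref{lem:bounded} to $C:=\{\langle p,s\rangle:(Kk(p),s)\in G\}$, $u\langle p,s\rangle:=p-1$ and $q\langle p,s\rangle:=H\langle k(p),s\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The $\sigma$-continuous problems are closed downwards under $\leqC$. By Proposition~\ref{prop:basic}(5), $\NON_\alpha^\DD$ is not among them. So the two alternatives exclude each other.

If $f$ is not $\sigma$-continuous, then $\NON\leqC f$ by Lemma~\ref{lem:game}. For a $G_\delta$ problem we now apply Proposition~\ref{prop:add}. In general, $f$ is given by a union of $G_\delta$ sets $G_n$. Put $g(p):=\{\langle n,s\rangle:(p,s)\in G_n\}$ for $p\in\mathrm{dom}(f)$. Then $g$ is $G_\delta$, $f\leqW g$ and $g^\DD=f^\DD$. Hence $\NON_\alpha\leqC g$ for some $\alpha$, and $\NON_\alpha^\DD\leqC g^\DD=f^\DD\leqC f$.
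\end{proof}

In the same way, Proposition~\ref{prop:add}(2) and the dichotomy of \cite{Bra23} show under $\AD$ that every discontinuous $G_\delta$ problem with a realizer lies above some $\DIS_\alpha$.

\section{The Collapse between Powers of $\omega$}\label{sec:collapse}

In this section we show that the uniform distinctions of Proposition~\ref{prop:uniform} disappear between powers of $\omega$ once we pass to upper Turing cones. The case distinction in the proof adapts the argument of Jockusch and Friedberg for bounded diagonally non-computable functions \cite{Joc89}. A presentation of $\alpha+\gamma$ induces presentations of $\alpha$ and $\gamma$, which we use here.

\begin{lem}[Splitting a countdown]\label{lem:split}
Let $\alpha,\gamma\geq1$. Suppose that $y$ computes $x$, the presentation of $\alpha+\gamma$, and a member of $\NON_{\alpha+\gamma}(x)$. Then $y$ computes a member of $\NON_\alpha(x)$ or a member of $\NON_\gamma(x)$.
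\end{lem}
\begin{proof}
Let $d_e$ be the given diagonalization of $\varphi^x_e$. From $i,j$ we compute an index $e=e(i,j)$ of a program that writes a sequence as follows. It evaluates $\varphi^x_i(0),\varphi^x_i(1),\dots$ in turn. On a value $\langle0,a\rangle$ it writes $a$ and continues. On a value $\langle1,a\rangle$ it writes $a$ and \emph{switches}. On any other value it switches without writing. After switching, it writes $\varphi^x_j(0),\varphi^x_j(1),\dots$ for as long as these values are defined.

Using $y$, we translate $d_{e(i,j)}$ entry by entry into a word $d_{i,j}$:
\[
\begin{array}{lll}
(a,\alpha+\rho)\text{ with }\rho>0 &\mapsto\ (\langle0,a\rangle,\rho),&\\
(a,\alpha) &\mapsto\ (\langle1,a\rangle,0),&\text{and stop},\\
(a,\rho)\text{ with }\rho<\alpha &\mapsto\ (\langle2,0\rangle,0),&\text{and stop}.
\end{array}
\]
Then $d_{i,j}$ is a $\gamma$-countdown. Call $(i,j)$ \emph{locked} if one of the two stopping rules is used and the value word of $d_{i,j}$ is a prefix of $\varphi^x_i$. The set of locked pairs is c.e.\ in $y$.

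If $(i,j)$ is not locked, then $d_{i,j}$ diagonalizes $\varphi^x_i$. This is clear if a stopping rule is used. Otherwise all of $d_{e(i,j)}$ is translated by the first rule. If the value word of $d_{i,j}$ were a prefix of $\varphi^x_i$, then the value word of $d_{e(i,j)}$ would be a prefix of $\varphi^x_{e(i,j)}$, which is impossible.

If $(i,j)$ is locked, write $d_{e(i,j)}=d'd''$, where $d'$ consists of the entries with ordinal at least $\alpha$. The program $e(i,j)$ writes exactly the value word of $d'$ and then switches to $\varphi^x_j$. Since $d'd''$ diagonalizes its output, $d''$ is an $\alpha$-diagonalization of $\varphi^x_j$.

Now there are two cases. If there is a $j$ for which no pair $(i,j)$ is locked, then $(d_{i,j})_{i\in\IN}$ solves $\NON_\gamma(x)$. Otherwise, for each $j$ we search for a locked pair $(i,j)$ and enumerate the corresponding word $d''$. This solves $\NON_\alpha(x)$.
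\end{proof}

\begin{cor}[Collapse]\label{cor:collapse}
If $1\leq\gamma<\alpha\cdot\omega$, then $\NON_\alpha^\DD\leqC\NON_\gamma^\DD$.
\end{cor}
\begin{proof}
Choose $n$ with $\gamma\leq\alpha\cdot n$. Let $z$ compute a presentation of $\alpha\cdot n$, an embedding of $\gamma$ into it, and the isomorphisms of its $n$ blocks with $\alpha$. If $y$ computes a member of $\NON_\gamma(x)$, then $x\oplus y\oplus z$ computes a member of $\NON_{\alpha\cdot n}(x)$. By Lemma~\ref{lem:split} and induction on $n$, it computes a member of $\NON_\alpha(x)$.
\end{proof}

\section{Separation by Low Computably Enumerable Sets}\label{sec:separation}

We now prove that there is no further collapse. The construction is a finite injury argument in the style of Friedberg and Muchnik. Each opponent must reveal a countdown from $\alpha$, and we combine these countdowns into our own. If every action reset all opponents of lower priority, we would need powers of $\alpha$. We obtain the sharp bound $\alpha\cdot\omega$ by resetting them only when a number is enumerated.

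Given a presentation of $\beta$, we present the ordinals below $\omega^{\beta+1}$ by Cantor normal forms. Their order and their natural sum $\nsum$ are then computable from the presentation of $\beta$. The natural sum is strictly increasing in each argument, and the natural sum of $n$ copies of $\omega^\beta$ is $\omega^\beta\cdot n$.

\begin{thm}[Low c.e.\ separation]\label{thm:low}
Let $x$ compute a presentation of $\beta<\omega_1$, and let $\alpha:=\omega^\beta$. There is a set $A$, c.e.\ in $x$, such that the following hold for $A_n:=\{w:\langle n,w\rangle\in A\}$ and $x_n:=x\oplus A_0\oplus\dots\oplus A_{n-1}$:
\begin{enumerate}
\item $x_{n+1}$ computes a member of $\NON_{\alpha\cdot\omega}(x_n)$ for every $n$,
\item $x\oplus A$ computes no member of $\NON_\alpha(x)$,
\item $(x\oplus A)'\leqT x'$.
\end{enumerate}
\end{thm}
\begin{proof}
The construction is computable in $x$. Let $\Phi_i$ be the $i$-th Turing functional. A computation at stage $s$ uses the current approximation of $A$ and reads $A$ only below $s$.

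\medskip\noindent\emph{Requirements.}
The priority order is $N_0,R_0,N_1,R_1,\dots$.

The requirement $R_m$ with $m=\langle n,e\rangle$ diagonalizes $\varphi^{x_n}_e$. It makes attempts numbered $0,1,\dots$. To \emph{start an attempt} at stage $s$ means to choose a previously unused witness $\langle n,w\rangle>s$ and to declare $R_m$ \emph{waiting}. During attempt $k$, the requirement \emph{requires attention} if it is waiting and $\varphi^{x_n}_e(k)$ currently converges to $0$.

Each $N_j$ has a counter $c_j\leq\alpha$, which equals $\alpha$ initially and after each \emph{reset} of $N_j$.

The requirement $N_j$ with $j=2i$ ensures that $\Phi_i^{x\oplus A}\notin\NON_\alpha(x)$. It builds a finite sequence $\psi$, and begins a new, empty one after each reset. By the recursion theorem we know an index $e$ with $\varphi^x_e=\psi$ for each of these sequences. Let $k$ be the current length of $\psi$. Then $N_j$ requires attention if the $e$-th component of $\Phi_i^{x\oplus A}$ currently enumerates a word beginning with $(a_0,\rho_0)\dots(a_k,\rho_k)$, where $\rho_k<c_j$.

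The requirement $N_j$ with $j=2i+1$ is a lowness requirement. It requires attention if $c_j=\alpha$ and $\Phi_i^{x\oplus A}(i)$ currently converges.

\medskip\noindent\emph{Construction.}
At stage $s$ only requirements with index below $s$ take part. The one of highest priority that requires attention, if there is one, \emph{acts} as follows.
\begin{itemize}
\item If it is $R_m$, then it puts its witness into $A$ and stops waiting. All $N_j$ with $j>m$ are reset, and all $R_{m'}$ with $m'>m$ start a new attempt.
\item If it is $N_j$ with $j$ even, then it sets $\psi(k):=a_k$ and $c_j:=\rho_k$. If it is $N_j$ with $j$ odd, then it sets $c_j:=0$. In both cases all \emph{waiting} $R_m$ with $m\geq j$ start a new attempt.
\end{itemize}
At the end of the stage, $R_s$ starts its first attempt.

\medskip\noindent\emph{Counting attempts.}
Between two actions of $R_m$, some $R_{m'}$ with $m'<m$ must act. By induction, $R_0,\dots,R_{m-1}$ together act at most $2^m-1$ times. Let $r_m$ be $2^m-1$ minus the number of their actions so far, and put
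\[\theta_m:=\bigl(\alpha\cdot(m+2)r_m\bigr)\nsum c_0\nsum\dots\nsum c_m<\alpha\cdot\omega.\]
An action of $N_j$ with $j\leq m$ decreases $c_j$, and hence $\theta_m$. An action of $R_{m'}$ with $m'<m$ decreases $r_m$ by one. This decreases $\theta_m$ despite the resets, because $c_0\nsum\dots\nsum c_m\leq\alpha\cdot(m+1)$. No other action changes $\theta_m$ or starts a new attempt of $R_m$.

It follows that every requirement acts finitely often, and that each $R_m$ has a last attempt. Label each attempt of $R_m$ with the value of $\theta_m$ at the end of the stage in which it starts. These labels strictly decrease.

\medskip\noindent\emph{Preservation.}
Suppose that $N_j$ acts at stage $s$ and is never reset afterwards. Then no $R_m$ with $m<j$ acts later. Any witness enumerated later by an $R_m$ with $m\geq j$ was chosen at stage $s$ or later. So $A$ never again changes below $s$, and the computation seen by $N_j$ is correct. For the same reason, if $R_m$ acts during its last attempt, then the computation that it sees is correct. Its own witness goes into $A_n$ and does not affect $x_n$.

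\medskip\noindent\emph{Proof of (1).}
Fix $n,e$ and let $m=\langle n,e\rangle$. Whenever an attempt of $R_m$ starts with witness $\langle n,w\rangle$ and label $\theta$, enumerate the entry $(A_n(w),\theta)$. This yields an $(\alpha\cdot\omega)$-countdown, and $x_{n+1}$ enumerates it uniformly in $e$. Consider the last attempt, with number $k$ and witness $\langle n,w\rangle$. If $R_m$ acts during it, then $\varphi^{x_n}_e(k)=0$ and $A_n(w)=1$. If not, then $A_n(w)=0$. In that case $\varphi^{x_n}_e(k)\neq0$, since otherwise $R_m$ would eventually require attention at every stage and would act. So the countdown diagonalizes $\varphi^{x_n}_e$.

\medskip\noindent\emph{Proof of (2).}
Suppose that $\Phi_i^{x\oplus A}\in\NON_\alpha(x)$. Let $\psi=\varphi^x_e$ be the last sequence built by $N_{2i}$, let $k$ be its final length, and let $d$ be the diagonalization of $\varphi^x_e$ given by $\Phi_i^{x\oplus A}$. By preservation, $\psi$ consists of the first $k$ values of $d$. Moreover, the final value of $c_{2i}$ is the ordinal of the last of these entries, or $\alpha$ if $k=0$. Since $d$ diagonalizes $\psi$, it has a further entry, whose ordinal is below $c_{2i}$. Hence $N_{2i}$ acts again, a contradiction.

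\medskip\noindent\emph{Proof of (3).}
If $\Phi_i^{x\oplus A}(i)$ appears to converge at infinitely many stages, then $N_{2i+1}$ acts at some stage after which it is not reset. By preservation, the computation really converges. The limit lemma gives $(x\oplus A)'\leqT x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Corollary~\ref{cor:collapse} shows that (3) implies (1). To get (2) from (1), let $z$ compute the two maps of the reduction.

Now suppose that (3) fails. Choose $\beta$ with $\omega^\beta\leq\alpha<\omega^{\beta+1}$, so that $\omega^{\beta+1}=\alpha\cdot\omega\leq\gamma$. Given $z$, choose $x$ that computes $z$, a presentation of $\beta$, an embedding of $\omega^{\beta+1}$ into $\gamma$, and the reduction $\NON_{\omega^\beta}^\DD\leqC\NON_\alpha^\DD$ from Corollary~\ref{cor:collapse}. Apply Theorem~\ref{thm:low} and put $\mathcal I:=\{y:(\exists n)\;y\leqT x_n\}$. By Proposition~\ref{prop:basic}(4), $\mathcal I$ is closed under $\NON_{\omega^{\beta+1}}$, and hence under $\NON_\gamma$. It is not closed under $\NON_{\omega^\beta}$, and hence not under $\NON_\alpha$. So (2) fails.
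\end{proof}

\begin{cor}[No countable basis]\label{cor:no-basis}
Let $f_0,f_1,\dots$ satisfy the assumptions of Theorem~\ref{thm:basis}, and suppose that none of them is $\sigma$-continuous. Then there is a total $G_\delta$ problem $g$ that is not $\sigma$-continuous and satisfies $g^\DD\lC f_n^\DD$ for all $n$. Moreover, every oracle belongs to a Turing ideal that is closed under $g$ and under none of the $f_n$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:basis} there is a single countable $\alpha$ with $\NON_\alpha^\DD\leqC f_n$ for all $n$. Put $g:=\NON_{\alpha\cdot\omega}$. Apply Theorem~\ref{thm:hierarchy}, enlarging the given oracle so that it computes all these reductions.
\end{proof}

\begin{cor}[Full pentagons]\label{cor:full}
For $1\leq\alpha<\omega_1$, the five vertices of the pentagon in Figure~\ref{fig:pentagon} are pairwise inequivalent with respect to $\leqC$.
\end{cor}
\begin{proof}
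By Propositions~\ref{prop:basic} and~\ref{prop:uniform} and Theorem~\ref{thm:hierarchy}, we have $\DIS\leqC\DIS_{\alpha+1}\lC\DIS_\alpha$ and
\[\NON\leqC\NON_{\alpha\cdot\omega}^\DD\lC\NON_\alpha^\DD\leqC\NON_{\alpha+1}\lC\NON_\alpha.\]
Every instance of $\DIS_\alpha$ has a computable solution, whereas $\NON$ is not $\sigma$-continuous.
\end{proof}

The graph of $\NON$ is $\Pi^0_3$, and $\NON$ lies strictly below every $\NON_\alpha^\DD$. So Theorem~\ref{thm:basis} fails if $\SO$ is replaced by its dual class.

\section{Natural Mass Problems below Diagonal Non-Computability}\label{sec:mass}

In this section we apply the unrelativized forms of our results. A set $P\subseteq\Baire$ is \emph{Muchnik reducible} to $Q$ if every member of $Q$ computes a member of $P$. For a non-empty computable well-order $L$, let $\mathbf n_L$ be the Muchnik degree of $\NON_L(0^\IN)$. We use Simpson's embedding lemma \cite{Sim07}.

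\begin{fact}[Embedding lemma]\label{fact:embedding}
If $S\subseteq\Baire$ is $\Sigma^0_3$ and $P\subseteq2^\IN$ is a non-empty $\Pi^0_1$ class, then the Muchnik degree of $S\cup P$ belongs to $\Ew$.
\end{fact}

\begin{thm}[Degrees below $\mathbf d$]\label{thm:Ew}
Let $L$ range over non-empty computable well-orders.
\begin{enumerate}
\item $\mathbf n_L\in\Ew$ and $\mathbf 0<\mathbf n_L\leq\mathbf d$. If $L$ is finite, then $\mathbf n_L=\mathbf d$.
\item As $\beta$ runs through the initial segments of $L$, the degrees $\mathbf n_{\omega^\beta}$ strictly decrease.
\item Some low c.e.\ set computes a member of $\NON_\omega(0^\IN)$, where $\omega$ has its standard presentation.
\item Every non-zero degree in $\Ew$ lies strictly above some $\mathbf n_L$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The inequalities follow from Proposition~\ref{prop:basic}. The set $\NON_L(0^\IN)$ is $\Pi^0_2$. Since $\mathbf n_L\leq\mathbf d$, its degree does not change if we add the $\Pi^0_1$ class of $\{0,1\}$-valued diagonally non-computable functions. So Fact~\ref{fact:embedding} applies. For finite $L$ use Lemma~\ref{lem:split}.

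(2) and (3) follow from Theorem~\ref{thm:low} with computable $x$. The set $A_0$ solves $\mathbf n_{\omega^{\beta+1}}$ and does not solve $\mathbf n_{\omega^\beta}$.

(4) Let $P$ be a non-empty $\Pi^0_1$ class without computable members. Apply the effective part of Lemma~\ref{lem:bounded} to $C:=\{\langle e,s\rangle:s\in P\}$, with $q\langle e,s\rangle:=s$ and with $u\langle e,s\rangle$ the longest defined initial segment of $\varphi_e$. This gives an $L$ such that $\mathbf n_L$ lies below the degree of $P$. Since $\xi\mapsto\omega^\xi$ embeds $L$ computably into $\omega^L$, Theorem~\ref{thm:low} yields $\mathbf n_{\omega^{L+1}}<\mathbf n_{\omega^L}\leq\mathbf n_L$.
\end{proof}

The presentation in (4) depends on the given class and need not be a natural one. The degrees $\mathbf n_\omega,\mathbf n_{\omega^2},\dots,\mathbf n_{\omega^\omega},\dots$ use standard notations only, and by Proposition~\ref{prop:basic}(4) their relativizations are uniformly order preserving.

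Parts (1) and (3) also locate the limit of Arslanov's criterion on this scale. A c.e.\ set that diagonalizes all partial computable functions with a fixed finite number of attempts is Turing complete. If the number of attempts is only bounded by a computable function of the index, as in Theorem~\ref{thm:low} for $\beta=0$, then the set can be low.

\section{The Ordinal of a Problem}\label{sec:ordinal}

In this closing section we use the chain as a scale.

\begin{defi}[Ordinal of a problem]
For a problem $f$ in case (2) of Theorem~\ref{thm:basis}, let $o(f)$ be the least $\beta$ with $\NON_{\omega^\beta}^\DD\leqC f$.
\end{defi}

By Theorem~\ref{thm:hierarchy} we have $o(\NON_{\omega^\beta})=\beta$, so every countable value occurs. Problems above $\DNC_\IN^\DD$, such as weak K\H{o}nig's lemma, have ordinal $0$. The next level is also occupied by familiar theorems. The problem $\ADS$ asks for an infinite ascending or descending sequence in a linear order on $\IN$, and $\CAC$ asks for an infinite chain or antichain in a partial order on $\IN$. Hirschfeldt and Shore \cite{HS07} proved the following; their proof of the second statement relativizes to any oracle $x$.

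\begin{fact}[Hirschfeldt and Shore]\label{fact:HS}
$\ADS\leqW\CAC$. Every $x$ belongs to a Turing ideal that is closed under $\CAC$ and contains no member of $\DNC_\IN(x)$.
\end{fact}

\begin{prop}[Chains and antichains]\label{prop:ADS}
$\NON_\omega\leqW\ADS$ and $o(\ADS)=o(\CAC)=1$.
\end{prop}
\begin{proof}
By Fact~\ref{fact:HS} it suffices to prove the reduction. We count the injuries in the classical construction of Tennenbaum and Denisov. Given $x$, we build a linear order together with a movable cut.

The requirement $Q_m$, where $m=2e+i$ and $i<2$, makes attempts $0,1,\dots$. The \emph{threshold} $t_k$ of attempt $k$ is the stage at which it starts. At stage $s$ we first insert $s$ immediately to the left of the cut. Then we look for the least $m<s$ such that $Q_m$ has not acted during its current attempt $k$, and $\varphi^x_e(k)$ has converged to some $a$ with $t_k<a\leq s$. This $Q_m$ acts: it moves the cut next to $a$, so that $a$ is on the right if $i=0$ and on the left if $i=1$. All $Q_{m'}$ with $m<m'<s$ start a new attempt. At the end of the stage, $Q_s$ starts its first attempt. By induction, $Q_m$ makes at most $2^m$ attempts.

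While an attempt of $Q_m$ with threshold $t$ is current, no number $\leq t$ changes sides. Indeed, only requirements with thresholds at least $t$ act. They move the cut next to numbers greater than $t$, and by induction all such numbers were inserted into the gap of $\{0,\dots,t\}$ that contains the cut. Consequently, every number eventually stays on one side. Also, a number placed by $Q_m$ during its last attempt is never moved again.

A number that stays on the left has finitely many predecessors, and a number that stays on the right has finitely many successors. So an infinite ascending sequence consists of left numbers, and an infinite descending sequence consists of right numbers.

Given a solution $S$, let $i:=0$ if it ascends and $i:=1$ otherwise. For each $e$ put $m:=2e+i$. When attempt $k$ of $Q_m$ starts, enumerate $(a_k,2^m-k)$, where $a_k$ is a member of $S$ greater than $t_k$. If $\varphi^x_e(k)=a_k$ held for the last attempt, then $Q_m$ would put $a_k$ permanently on the wrong side. Hence we have enumerated an $\omega$-diagonalization of $\varphi^x_e$.
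\end{proof}

The ordinal of a problem is bounded by the strength of the theory in which its non-computability is verified.

\begin{prop}[A proof-theoretic bound]
Let $f$ be given by a $\Pi^0_2$ set $G$, and let $H,K$ witness $\NON\leqW f$. Suppose that $\mathsf{ACA}_0$ proves that $K$ is total, and that $H\langle x,s\rangle$ is total and not computable from $x$ whenever $(K(x),s)\in G$. Then $\NON_\alpha\leqC f$ for some $\alpha<\varepsilon_0$.
\end{prop}
\begin{proof}
Consider the computable tree $T$ of Lemma~\ref{lem:bounded}, as used in Proposition~\ref{prop:add}(1). The assumption lets $\mathsf{ACA}_0$ prove that $T$ has no infinite path, and therefore that its Kleene--Brouwer ordering is a well-order. Every computable order that is provably well-ordered in $\mathsf{ACA}_0$ has order type below $\varepsilon_0$. See \cite{Sim09} for both facts about $\mathsf{ACA}_0$.
\end{proof}

We leave open whether the higher levels occur in ordinary mathematics.

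\begin{qu}
Is there a classical theorem whose associated problem $f$ satisfies $o(f)\geq2$?
\end{qu}

\section{Conclusions}

An ordinal countdown refines the passage from $\ACC_\IN$ to its stashing into $\omega_1$ steps. Each step has a full pentagon. The upper right vertices of these pentagons change exactly at the powers of $\omega$, and they form a basis for the $\SO$ problems with Borel domain that are not $\sigma$-continuous. Diagonal non-computability is the first member of this basis, and the second is already reached by a finite injury construction of a low c.e.\ set. It would be interesting to have a degree-theoretic description of the c.e.\ degrees that solve $\mathbf n_\omega$, and to know whether $o(f)$ depends only on the Turing ideals that are closed under $f$.

\end{document}
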